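\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MCP}{\operatorname{MCP}}
\newcommand{\CD}{\operatorname{CD}}
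\newcommand{\dd}{\,d}

\title{The Bishop--Gromov inequality on Finsler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We derive a sharp Gauss--Bonnet inequality for reversible Finsler surfaces from the Bishop--Gromov inequality for small balls. If the surface is complete and the Euclidean Bishop--Gromov inequality holds in every direction, then it is Riemannian or locally a normed plane.
\end{abstract}

\section{Introduction}
Denote by $v_\kappa(r)=\pi r^2-\frac{\pi\kappa}{12}r^4+O(r^6)$ the area of a disc of radius $r$ in the model plane of curvature $\kappa$. A smooth Riemannian surface has curvature at least $\kappa$ exactly when each of its points $x$ satisfies
\begin{equation}\label{eq:ball}
 \HH^2(B_r(x))\leq v_\kappa(r)\qquad\text{for all sufficiently small }r>0.
\end{equation}
Lytchak and Stadler \cite{LS26} proved that the locally uniform version of \eqref{eq:ball} characterizes Alexandrov's lower curvature bound among infinitesimally Euclidean length surfaces. Earlier, they had deduced this bound from the curvature-dimension condition $\CD(\kappa,2)$ for $\HH^2$, assuming infinitesimal Hilbertianity \cite{LS23}.

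Normed planes show that neither theorem holds without its Euclidean hypothesis. This leaves two questions. Does the Bishop--Gromov inequality control geometry and topology when the tangent norms are arbitrary? And are normed planes the only exceptions?

We answer both questions for Finsler surfaces. Throughout, a \emph{Finsler surface} $(M,F)$ is a connected surface without boundary with a smooth, strongly convex, reversible Finsler metric. We impose no bounds on the norms or on their derivatives. The answer to the first question is positive.

\begin{theorem}\label{thm:balls}
Every Finsler surface $(M,F)$ carries a canonical Riemannian metric $g$ with $\frac12F\leq|\cdot|_g\leq\frac43F$ such that the following holds. If \eqref{eq:ball} is satisfied at every point, then
\begin{equation}\label{eq:spectral}
 \int_M\bigl(|du|_g^2+K_gu^2\bigr)\dd A_g\geq\kappa\int_Mu^2\dd\HH^2
 \qquad\text{for all }u\in C_c^\infty(M).
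\end{equation}
If, moreover, $M$ is closed, then
\begin{equation}\label{eq:GB}
 \kappa\,\HH^2(M)\leq2\pi\chi(M).
\end{equation}
Equality holds in \eqref{eq:GB} if and only if $F$ is Riemannian of constant curvature $\kappa$, or $\kappa=0$ and $M$ is locally isometric to a normed plane.
\end{theorem}

Here $K_g$ and $A_g$ are the Gaussian curvature and the area of $g$, while balls and $\HH^2$ refer to $F$. In particular, a Finsler torus whose small balls have at most Euclidean area is flat. Inequality \eqref{eq:spectral} has the form of the stability inequality for minimal surfaces in three-manifolds with a lower scalar curvature bound. It turns the infinitesimal assumption \eqref{eq:ball} into global estimates with absolute constants.

\begin{corollary}\label{cor:global}
Let $M$ be a complete Finsler surface satisfying \eqref{eq:ball} at every point, with $\kappa\geq0$. Then:
\begin{enumerate}
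\item $\HH^2(B_r(x))\leq8\pi r^2$ for all $x\in M$ and all $r>0$;
\item $M$ is homeomorphic to $\R^2$, $S^2$ or $\R P^2$, or is locally isometric to a normed plane;
\item if $\kappa>0$, then $M$ is compact and has diameter at most $3\pi/\sqrt\kappa$.
\end{enumerate}
\end{corollary}

Areas of balls cannot force the metric to be Riemannian, since every small perturbation of the unit sphere satisfies \eqref{eq:ball} with $\kappa=\frac12$. This changes if the Bishop--Gromov inequality is required in each direction separately. For $x\in M$, a compact set $C\subset M$ and $0<t<1$, let $C_{x,t}$ consist of the points $\gamma(t)$, where $\gamma:[0,1]\to M$ is a minimizing geodesic from $x$ to a point of $C$. A measure $m$ has the \emph{measure contraction property} $\MCP(0,2)$ if always
\begin{equation}\label{eq:MCP}
 m(C_{x,t})\geq t^2\,m(C).
\end{equation}
Under this condition, normed planes are indeed the only exceptions.

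\begin{theorem}\label{thm:MCP}
Let $M$ be a complete Finsler surface and let $m$ be a measure with smooth positive density. Then $(M,m)$ satisfies $\MCP(0,2)$ if and only if $m$ is a constant multiple of $\HH^2$ and $M$ is Riemannian of nonnegative curvature or locally isometric to a normed plane.
\end{theorem}

Since $\CD(0,2)$ implies $\MCP(0,2)$, the theorem classifies the complete Finsler surfaces satisfying $\CD(0,2)$; see \cite{Ohta} for these conditions on Finsler manifolds. In the language of Finsler geometry, a complete reversible surface with vanishing $S$-curvature and nonnegative flag curvature is Riemannian or locally Minkowskian. This fails without reversibility, and it fails in dimension three; see Appendix~\ref{app}.

\begin{remark}
Unlike \cite{LS23,LS26}, this paper treats only smooth metrics. Our constants do not depend on $F$, and $g_x$ depends only on the norm $F_x$. Nevertheless, we do not know whether \eqref{eq:GB} holds on all closed length surfaces satisfying \eqref{eq:ball}.
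\end{remark}

The Gauss--Bonnet theorem of Bao and Chern \cite{BaoChern} expresses $\chi(M)$ as a curvature integral on Landsberg surfaces. For general Finsler surfaces, the formulas we know of contain further non-Riemannian terms; see \cite{BCS,ISS}. Our proof yields a formula whose additional terms are nonnegative, namely \eqref{eq:GBformula}. The Finsler comparison theorems of Shen \cite{Shen} and Ohta \cite{Ohta} assume curvature bounds in all directions, whereas \eqref{eq:ball} bounds a single average at each point. The closest predecessors of Theorem~\ref{thm:MCP} are the rigidity theorems of Szab\'o for Berwald surfaces \cite{Szabo}, of Akbar-Zadeh \cite{AZ} and Bryant \cite{Bryant} for constant flag curvature, and of Foulon and Ruggiero \cite{FR} for closed surfaces without conjugate points whose flag curvature depends only on the base point.

The proofs start by parametrizing each unit circle by the area it sweeps out. This classical device relates normed planes to Hill's equation \cite{PB}. It also makes the unit tangent bundle a principal circle bundle. The first Fourier mode of the parametrization is an ellipse, which defines $g$. We show that the coefficient of $r^4$ in the area of a ball is determined by the curvature of $g$, a divergence, and a quadratic form. A spectral gap for Hill's equation, uniform over all norms, lets the quadratic form absorb the divergence. For Theorem~\ref{thm:MCP} we compare $g$ with a second metric $h$, built from all Fourier modes and conformal to the Binet--Legendre metric of \cite{MT}. A Gauss equation shows that the curvature form of $h$ is nowhere larger than that of $g$. Their difference is exact, and this forces equality.

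Section~\ref{sec:norms} contains the estimates for a single normed plane. Section~\ref{sec:curvature} establishes the curvature inequality \eqref{eq:spectral}, and Section~\ref{sec:rigidity} proves the rigidity statement behind all equality cases. The proofs are assembled in Section~\ref{sec:proofs}. Appendix~\ref{app} translates our quantities into flag curvature and $S$-curvature.

\section{Preliminaries}\label{sec:prelim}
We use \cite{BCS,Shen} as references for Finsler geometry. On an oriented Finsler surface, $\HH^2$ is given by the positive $2$-form $\mu$ for which each tangent unit ball has area $\pi$; see \cite{Busemann}.

For functions on $\R/2\pi\mathbb Z$ we write $\av f$ for the mean value and $\|f\|^2=\av{f^2}$. Orthogonality refers to this norm. Let $\A$ be the space of smooth functions with $f(\eta+\pi)=-f(\eta)$. Differentiation maps $\A$ bijectively onto itself, and $\|f\|\leq\|f'\|$ on $\A$. The orthogonal projection onto the span of $\cos$ and $\sin$ is
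\begin{equation}\label{eq:P}
 Pf(\eta)=\frac1\pi\int_0^{2\pi}f(\eta+t)\cos t\dd t.
\end{equation}

Let $q$ be smooth, positive and $\pi$-periodic. The problem $-y''=\lambda qy$ on $\A$ has eigenvalues $0<\lambda_1\leq\lambda_2<\lambda_3\leq\lambda_4<\dots$. The eigenfunctions of $\lambda_{2j-1}$ and $\lambda_{2j}$ have exactly $2j-1$ zeros in $[0,\pi)$; see \cite[Chapter~8, Theorem~3.1]{CL}. If an eigenfunction vanishes at both ends of an interval $I$, then Lyapunov's inequality gives $\lambda\int_Iq\geq4/|I|$; see \cite[Section~XI.5]{Hartman}.

We also need the following known facts about the operator $-\Delta+K_g$; compare \cite{Pogorelov,Castillon,MPR}.

\begin{lemma}\label{lem:stable}
Let $(M,g)$ be a complete orientable Riemannian surface. Let $W\geq0$ be continuous, and suppose that $\int(|du|^2+K_gu^2)\dd A_g\geq\int Wu^2\dd A_g$ for all $u\in C_c^\infty(M)$. Then:
\begin{enumerate}
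\item balls of radius $R$ have area at most $2\pi R^2$;
\item if $M$ is neither compact nor simply connected, then $W=0$;
\item if $W\geq\lambda>0$, then $M$ is compact, of diameter at most $2\pi/\sqrt{3\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (iii) is \cite[Theorem~2.8]{MPR}. For the other parts, let $r$ be the distance from a point, $B_s=\{r\leq s\}$ and $R\leq\sup r$. The inequality of Fiala and Hartman for the length of distance circles \cite{SST,Castillon}, integrated twice, reads
\[
 A_g(B_R)\leq\int_0^R(R-s)\Bigl(2\pi\chi(B_s)-\int_{B_s}K_g\dd A_g\Bigr)\dd s.
\]
Testing the assumption with the Lipschitz function $u=(R-r)_+$, we obtain
\[
 A_g(B_R)+\int_MWu^2\dd A_g\leq4\pi\int_0^R(R-s)\chi(B_s)\dd s.
\]
Now (i) follows from $\chi(B_s)\leq1$. In case (ii), $\chi(B_s)\leq0$ for almost all large $s$. Divide by $R^2$ and let $R\to\infty$.
\end{proof}

\section{Normed planes}\label{sec:norms}
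In this section we fix an oriented plane with a smooth, strongly convex norm $F$. Let $\BB$ be its unit ball and $\mu$ the area form with $\mu(\BB)=\pi$.

\subsection{The area parametrization}
Parametrize $\partial\BB$ by a curve $V:\R/2\pi\mathbb Z\to\partial\BB$ with $\mu(V,V')=1$. The parameter $\eta$ is unique up to translation. Since $\BB$ is symmetric, $V(\eta+\pi)=-V(\eta)$. Differentiation gives
\[
 V''=-qV,\qquad q=\mu(V',V'')>0.
\]
The basis dual to $(V,V')$ consists of the $\eta$-dependent covectors $\alpha=\mu(\cdot,V')$ and $\beta=\mu(V,\cdot)$. They satisfy
\begin{equation}\label{eq:coframe}
 \beta'=-\alpha,\qquad\alpha'=q\beta,\qquad
 \alpha\wedge\beta=\beta\wedge\beta'=\mu.
\end{equation}
The covector $\alpha$ supports $\BB$ at $V$, so $|\alpha(v)|\leq F(v)$ for all $v$.

Let $N\subset\A$ be the two-dimensional space of functions $\xi(V)$, where $\xi$ is a constant covector. This is the solution space of $y''+qy=0$. Put $N'=\{y':y\in N\}$ and
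\[
 G(\delta)=\av{\delta'^2/q-\delta^2},\qquad\delta\in\A.
\]
The nonnegativity of $G$ is a form of Minkowski's inequality for mixed areas. We need a uniform quantitative version.

\begin{lemma}[Spectral gap]\label{lem:gap}
We have $\av q\leq1$, and $\av{qa^2}\leq\|a'\|^2$ for all $a\in\A$. If $a'\perp N'$, then $\av{qa^2}\leq\frac5{18}\|a'\|^2$. Moreover,
\begin{equation}\label{eq:gap}
 G(\delta)\geq\tfrac52\dist(\delta,N')^2\qquad\text{for all }\delta\in\A.
\end{equation}
\end{lemma}

\begin{proof}
Each nonzero element of $N$ has exactly one zero in $[0,\pi)$. Hence $\lambda_1=\lambda_2=1$, which gives $\av{qa^2}\leq\|a'\|^2$. Adding the cases $a=\cos$ and $a=\sin$, we get $\av q\leq1$. The zeros of a third eigenfunction divide $\R/\pi\mathbb Z$ into three intervals $I_j$. Thus
\[
 \pi\lambda_3\geq\lambda_3\int_0^\pi q\geq\sum_{j=1}^3\frac4{|I_j|}\geq\frac{36}\pi,
\]
and $\lambda_3\geq18/5$. Since $\av{a'y'}=\av{qay}$ for $y\in N$, the assertion for $a'\perp N'$ follows.

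Finally, expand $\delta=\sum c_jy_j'$, where the $y_j$ are eigenfunctions with $\av{qy_iy_j}=\delta_{ij}$. Then $G(\delta)=\sum\lambda_j(\lambda_j-1)c_j^2$ and $\dist(\delta,N')^2=\sum_{j\geq3}\lambda_jc_j^2$. This proves \eqref{eq:gap}.
\end{proof}

For a Euclidean norm we have $N=N'$. In general, the angle between these spaces is bounded.

\begin{lemma}\label{lem:angle}
Let $\tau\in N$ and write $\tau=\tau_1+\tau_2$ with $\tau_1\in N'$ and $\tau_2\perp N'$. Then $\|\tau_1\|^2\geq\frac32\|\tau_2\|^2$.
\end{lemma}

\begin{proof}
Choose a basis $y_1,y_2$ of $N$ with $\av{y_1y_2}=\av{y_1'y_2'}=0$ and $y_1y_2'-y_2y_1'=1$. Then $\av{y_iy_i'}=0$ and $\av{y_1y_2'}=-\av{y_2y_1'}=\frac12$. Hence the projections of $y_1$ and $y_2$ to $N'$ are mutually orthogonal, with squared norms $\|y_i\|^2/m_i$, where
\[
 m_1=4\|y_1\|^2\|y_2'\|^2\geq1,\qquad m_2=4\|y_2\|^2\|y_1'\|^2\geq1.
\]
It suffices to show that $m_1+m_2\leq\frac83$, for then $m_i\leq\frac53$.

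The number $(m_1+m_2)/4$ is the mean, over $s$ and $\eta$, of the square of
\[
 y_1(s)y_2'(\eta)-y_2(s)y_1'(\eta)=\mu(V(s),V'(\eta))=\alpha_\eta(V(s)).
\]
Fix $\eta$. By polar integration, the mean over $s$ equals $\frac2\pi\int_\BB\alpha_\eta^2\dd\mu$. The image of $\mu|_\BB$ under $\alpha_\eta$ has an even concave density on $[-1,1]$. This density is nonincreasing on $[0,1]$, so $\frac1\pi\int_\BB\alpha_\eta^2\dd\mu\leq\frac13$, as required.
\end{proof}

\subsection{Two Euclidean structures}
For a vector $v$, the function $\beta(v)$ belongs to $N$. Define
\begin{equation}\label{eq:gh}
 |v|_g^2=2\|P\beta(v)\|^2,\qquad |v|_h^2=2\|\beta(v)\|^2.
\end{equation}
These quadratic forms depend neither on the origin of $\eta$ nor on the orientation. Put $U=PV$. Since $U''=-U$, the number $\rho=\mu(U,U')$ does not depend on $\eta$.

\begin{lemma}\label{lem:metrics}
The following statements hold.
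\begin{enumerate}
\item $\frac12F\leq|\cdot|_g\leq|\cdot|_h\leq\frac43F$ and $h\leq\frac53g$.
\item $\frac12\leq\rho\leq\frac43$. The vectors $U/\rho$ and $U'/\rho$ are $g$-orthonormal, and the area form of $g$ is $\rho\mu$.
\item The area form of $h$ is $\sigma\mu$ with $1\leq\sigma\leq3$. If $\sigma=1$, then $F$ is Euclidean.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a unit vector $v=V(s)$ and set $w(t)=\mu(v,V(s+t))$. Up to sign and translation, this is $\beta(v)$. On $[0,\pi]$ the function $w$ is nonnegative, concave and $1$-Lipschitz, and it vanishes at both ends. In particular, $w(t)\leq\min\{t,\pi-t\}$. The ball $\BB$ lies in the parallelogram $\{|\alpha_s|\leq1,\ |\beta_s|\leq\max w\}$, so $\max w\geq\pi/4$.

For $0<z<\pi$, let $w_z$ be the function on $[0,\pi]$ which vanishes at the ends, equals $1$ at $z$, and is affine in between. Then
\[
 \frac1\pi\int_0^\pi w_z^2\dd t=\frac13,\qquad
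 \int_0^\pi w_z(t)\sin t\dd t=\frac{\pi\sin z}{z(\pi-z)}\geq1.
\]
By concavity, $w$ is the integral of the $w_z$ against a positive measure, whose total mass $\ell$ is at least $\max w$. Consequently,
\[
 \rho_s:=\frac2\pi\int_0^\pi w(t)\sin t\dd t\geq\frac{2\ell}\pi\geq\frac12,
 \qquad
 \|w\|^2\leq\frac{\ell^2}3\leq\frac{\pi^2}{12}\rho_s^2.
\]
The upper bound for $w$ gives $\rho_s\leq4/\pi$ and $\|w\|^2\leq\pi^2/12$. Since $|v|_g\geq\rho_s$, $|v|_h^2=2\|w\|^2$ and $\pi^2<10$, we obtain (i).

By \eqref{eq:P} we have $\rho_s=\mu(V(s),U'(s))$, and the mean of this function is $\rho$. Together with $|v|_g^2=\mu(U,v)^2+\mu(U',v)^2$, this proves (ii).

For (iii), choose coordinates in which $\mu$ is the standard area form and $h$ is $\sigma$ times the standard inner product. Polar integration gives $|v|_h^2=\frac4\pi\int_\BB\mu(x,v)^2\dd x$, so $\sigma=\frac2\pi\int_\BB|x|^2\dd x$. Among convex bodies of area $\pi$, the round disc is the unique minimizer of this expression, with value $1$. Finally, $\sigma\leq\frac53\rho\leq3$.
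\end{proof}

The next estimate will control the divergence term in the curvature formula.

\begin{lemma}\label{lem:flux}
If $\delta\in\A$ and $P\delta=0$, then every covector $\xi$ satisfies
\[
 \av{\delta\,\xi(V)}^2\leq\tfrac15\rho\,|\xi|_g^2\,G(\delta).
\]
\end{lemma}

\begin{proof}
Set $\phi=\xi(V)-\xi(U)/\rho$. If $\zeta$ is a covector and $\xi\wedge\zeta=c\mu$, then integration by parts gives
\begin{equation}\label{eq:pairing}
 \av{\xi(V)\zeta(V')}=\frac c2,\qquad
 \av{\xi(U)\zeta(V')}=\av{\xi(U)\zeta(U')}=\frac{c\rho}2.
\end{equation}
Thus $\phi\perp N'$. By Lemma~\ref{lem:metrics}, $\|\xi(U)\|^2=\frac12\rho^2|\xi|_g^2$ and $\|\xi(V)-\xi(U)\|^2\leq\frac23\|\xi(U)\|^2$. Hence
\[
 \|\phi\|^2\leq\frac\rho2\Bigl(\frac{(\rho-1)^2}\rho+\frac{2\rho}3\Bigr)|\xi|_g^2\leq\frac\rho2|\xi|_g^2.
\]
Indeed, the bracket is convex in $\rho$ and takes the values $\frac56$ and $\frac{35}{36}$ at $\rho=\frac12$ and $\rho=\frac43$. Since $P\delta=0$,
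\[
 |\av{\delta\,\xi(V)}|=|\av{\delta\phi}|\leq\dist(\delta,N')\,\|\phi\|,
\]
and \eqref{eq:gap} finishes the proof.
\end{proof}

\section{The curvature inequality}\label{sec:curvature}
Let $(M,F)$ be an oriented Finsler surface with unit tangent bundle $p:SM\to M$. We apply Section~\ref{sec:norms} in each tangent plane. This defines smooth Riemannian metrics $g,h$ and functions $\rho,\sigma$ on $M$, and a function $q$ on $SM$. We put $\Omega=\rho K_g$, so that $\Omega\mu$ is the curvature form of $g$.

\subsection{Structure equations}
Translation of $\eta$ defines a free action of $\R/2\pi\mathbb Z$ on $SM$. Let $Z$ be its generator. For a function $f$ on $SM$ we write $f'=Zf$, and $\av f$ is the function on $M$ obtained by averaging over the fibers. We regard $\alpha,\beta,\mu$ as forms on $SM$ by composing with $p_*$. In \eqref{eq:coframe}, the prime then means the Lie derivative $L_Z$. Using the action, \eqref{eq:P} defines $P$ on differential forms, where it commutes with $d$.

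\begin{lemma}\label{lem:structure}
There are a $1$-form $\omega$ and a function $\delta$ on $SM$ with $\omega(Z)=1$ and
\begin{equation}\label{eq:structure}
 d\omega=-\Omega\mu,\qquad
 d\beta=\alpha\wedge\omega+\delta\mu,\qquad
 d\alpha=q\,\omega\wedge\beta-\delta'\mu.
\end{equation}
On every fiber, $\delta\in\A$ and $P\delta=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:metrics}(ii), the map $V(\eta)\mapsto U(\eta)/\rho$ is an equivariant diffeomorphism from $SM$ to the unit tangent bundle of $g$. It pulls back the two tautological forms of $g$ to $P\alpha$ and $P\beta$. Let $\omega$ be the pullback of the Levi-Civita connection form. Then $\omega$ is invariant, $\omega(Z)=1$, $d\omega=-\Omega\mu$, and $dP\beta=P\alpha\wedge\omega$.

Since $L_Z\beta=-\alpha$, the contraction of $d\beta-\alpha\wedge\omega$ with $Z$ vanishes. Thus this form equals $\delta\mu$ for some function $\delta$. It changes sign under translation by $\pi$, and it is annihilated by $P$. The last equation in \eqref{eq:structure} follows by applying $L_Z$ to the second.
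\end{proof}

We write $G$ for the function $G(\delta)\geq0$ on $M$, and put
\[
 k=\delta'/q,\qquad T=\delta+k',\qquad\nu=\omega-k\alpha.
\]
Then $d\beta=\alpha\wedge(\nu+\delta\beta)$ and $d\alpha=q\,\nu\wedge\beta$. Let $(X,Y,Z)$ be the frame dual to $(\alpha,\beta,\nu)$, so that $p_*X=V$ and $p_*Y=V'$. The form $\alpha$ is the Hilbert form of $F$ and $X$ is its Reeb field. Hence $X$ generates the geodesic flow $\varphi_t$. Cartan's formula gives
\begin{equation}\label{eq:Lie}
 L_X\beta=\nu+\delta\beta,\qquad L_X\nu=k'\nu+(Yk-\Omega)\beta.
\end{equation}
With respect to the volume form $\alpha\wedge\beta\wedge\nu=\mu\wedge\omega$, we have $\dv X=T$. The contraction of this form with $Y$ is $-\alpha\wedge\omega$, so $\dv Y=\delta'$. Every vector field $W$ on $SM$ satisfies $\av{\dv W}=\dv_\mu\av{p_*W}$, as one sees by testing with functions on $M$. Therefore, for all smooth $f$ on $SM$,
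\begin{equation}\label{eq:parts}
 \av{Xf}=\dv_\mu\av{fV}-\av{Tf},\qquad
 \av{Yf}=\dv_\mu\av{fV'}-\av{\delta'f}.
\end{equation}

\begin{lemma}\label{lem:vanishing}
The conditions $\delta\equiv0$, $T\equiv0$ and $G\equiv0$ are equivalent. Moreover, $T\perp N'$ on every fiber.
\end{lemma}

\begin{proof}
Clearly $\delta=0$ implies $T=0$, and $T=0$ implies $G=-\av{T\delta}=0$. If $G=0$, then by \eqref{eq:gap} we have $\delta=\zeta(V')$ on each fiber, for some covector $\zeta$. Since $0=P\delta=\zeta(U')$, we get $\zeta=0$. Finally, for $y\in N$,
\[
 \av{Ty'}=\av{\delta y'-ky''}=\av{\delta y'+\delta'y}=0.\qedhere
\]
\end{proof}

\subsection{Areas of small balls}
Fix $x\in M$ and use polar coordinates $(t,\eta)\mapsto\exp_x(tV(\eta))$ near $x$. In these coordinates the density of $\mu$ is $J(t,\eta)=(\varphi_t^*\beta)(Z)$, evaluated at $V(\eta)$. By \eqref{eq:Lie},
\[
 L_X^2\beta=T\nu+(Yk-\Omega+X\delta+\delta^2)\beta.
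\]
Differentiating once more, we find
\begin{equation}\label{eq:J}
 J=t+\frac T2t^2+\frac{J_3}6t^3+O(t^4),\qquad
 J_3=XT+Tk'+Yk-\Omega+X\delta+\delta^2.
\end{equation}

\begin{proposition}\label{prop:expansion}
At every point $x$ we have
\[
 \HH^2(B_r(x))=\pi r^2-\frac\pi{12}K_F(x)r^4+O(r^5),
\]
where
\begin{equation}\label{eq:KF}
 K_F=\Omega-2\dv_\mu\av{\delta V}-G.
\end{equation}
\end{proposition}

\begin{proof}
Since $T\in\A$ on each fiber, $\av T=0$. Integration of \eqref{eq:J} gives the expansion with $K_F=-\av{J_3}$. By \eqref{eq:parts},
\[
 \av{J_3}=-\Omega+\dv_\mu\av{TV+kV'+\delta V}
 +\av{-T^2+Tk'-k\delta'-T\delta+\delta^2}.
\]
The vector field equals $2\av{\delta V}$, because $\av{(kV)'}=0$. In the last term, $-T^2+Tk'=-T\delta$, and $\av{T\delta}=\av{\delta^2-k\delta'}=-G$. Hence this term equals $G$.
\end{proof}

\begin{proposition}\label{prop:spectral}
For all $u\in C_c^\infty(M)$,
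\[
 \int_M\bigl(|du|_g^2+K_gu^2\bigr)\dd A_g\geq\int_M\bigl(K_F+\tfrac15G\bigr)u^2\dd\HH^2.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:KF} and integration by parts,
\[
 \int_M(K_F+G)u^2\mu=\int_MK_gu^2\dd A_g+\int_M4u\av{\delta\,du(V)}\,\mu.
\]
Lemma~\ref{lem:flux} gives
\[
 4u\av{\delta\,du(V)}\leq4|u|\,|du|_g\sqrt{\rho G/5}\leq\rho|du|_g^2+\tfrac45Gu^2.
\]
Since $\rho\mu=dA_g$, the claim follows.
\end{proof}

\section{Rigidity}\label{sec:rigidity}
In this section $M$ is oriented and $\delta\equiv0$. Then $K_F=\Omega$ and $J_3=-\Omega$. Our goal is the following result.

\begin{proposition}\label{prop:rigidity}
Suppose that $M$ is complete, $\delta\equiv0$ and $\Omega\geq0$. Then $F$ is Riemannian, or $\Omega\equiv0$ and $M$ is locally isometric to a normed plane.
\end{proposition}

\subsection{A Gauss equation}
For a vector field $v$ on $M$, let $D_v$ denote differentiation of functions on $SM$ along the lift of $v$ to $\ker\omega$. This operator commutes with $Z$ and $P$, and $v\av f=\av{D_vf}$. The first two equations in \eqref{eq:structure} say that
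\begin{equation}\label{eq:D}
 [D_v,D_w]f-D_{[v,w]}f=\Omega\mu(v,w)f',\qquad
 D_v\beta(w)-D_w\beta(v)=\beta([v,w]).
\end{equation}
On each fiber, $w\mapsto\beta(w)$ is an isomorphism from $T_xM$ onto $N$. We may therefore write
\begin{equation}\label{eq:Q}
 D_v\beta(w)=\beta(\nabla_vw)+Q(v,w),\qquad Q(v,w)\perp N.
\end{equation}
By \eqref{eq:gh} and \eqref{eq:D}, $\nabla$ is a torsion-free connection preserving $h$. Thus it is the Levi-Civita connection of $h$. At each point, $Q$ is a symmetric bilinear map $T_xM\times T_xM\to\A$. It plays the role of a second fundamental form. For any such map we define
\[
 \E(Q)=-\av{\det Q},
\]
where the determinant is taken in any basis of $\mu$-area one.

\begin{lemma}\label{lem:Gauss}
The curvature form of $h$ is $\sigma^{-1}(\Omega-2\E(Q))\,\mu$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be a local positive $h$-orthonormal frame and $f_i=\beta(e_i)$. The connection form is $\omega_h=h(\nabla e_1,e_2)=2\av{f_2\,Df_1}$. By \eqref{eq:D},
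\[
 d\omega_h=2\Omega\av{f_1'f_2}\,\mu-2\av{Df_1\wedge Df_2}.
\]
Since $f_1f_2'-f_2f_1'=\mu(e_1,e_2)=1/\sigma$, we have $2\av{f_1'f_2}=-1/\sigma$. The components of $Df_1$ and $Df_2$ in $N$ are $\omega_hf_2$ and $-\omega_hf_1$, and do not contribute to the second term. Hence
\[
 \av{Df_1\wedge Df_2}(e_1,e_2)=\av{Q(e_1,e_1)Q(e_2,e_2)-Q(e_1,e_2)^2}=-\E(Q)/\sigma^2.
\]
Thus $-d\omega_h=\sigma^{-1}(\Omega-2\E(Q))\mu$.
\end{proof}

The area parametrization imposes a constraint on $Q$. Write $\nabla_v\mu=\theta(v)\mu$. Applying $D_v$ to $\beta\wedge\beta'=\mu$, we obtain
\[
 Q(v,\cdot)\wedge\beta'+\beta\wedge Q'(v,\cdot)=\theta(v)\mu,
\]
where $Q'$ is the $\eta$-derivative of $Q$ with its arguments fixed. Evaluation on $(V,V')$ gives
\begin{equation}\label{eq:admissible}
 Q(v,V')-Q'(v,V)=\theta(v)\qquad\text{for all }v\text{ and }\eta.
\end{equation}

\subsection{The sign of the determinant}
We return to a single normed plane. Call a symmetric bilinear map $Q$ with values in $\A$ \emph{admissible} if it satisfies \eqref{eq:admissible} for some constant covector $\theta$. Admissible maps form a vector space. Below, $C$ denotes absolute constants.

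\begin{lemma}\label{lem:sign}
Let $Q$ be admissible, with values orthogonal to $N$. Then $\E(Q)\geq0$, with equality only if $Q=0$. Moreover, all $F$-unit vectors $v,w$ satisfy
\begin{equation}\label{eq:PQ}
 \|PQ(v,w)\|^2\leq C\,\E(Q).
\end{equation}
\end{lemma}

\begin{proof}
The idea is to show that the quadratic form $\E$ has exactly two negative directions on the space of admissible maps, and that these can be chosen with values in $N$.

First let $Q$ be any admissible map. Set
\[
 a=Q(V,V),\qquad b=Q(V,V'),\qquad c=Q(V',V'),\qquad\tau=\theta(V).
\]
These functions belong to $\A$, and $\tau\in N$. We have $a'=Q'(V,V)+2b$ and $b'=Q'(V,V')+c-qa$. Taking $v=V$ and $v=V'$ in \eqref{eq:admissible}, we deduce
\begin{equation}\label{eq:bc}
 3b=a'+\tau,\qquad2c=b'+\tau'+qa.
\end{equation}
Thus $2\E(Q)=2\av{b^2-ac}=\av{2b^2+a'(b+\tau)-qa^2}$, that is,
\begin{equation}\label{eq:E}
 18\,\E(Q)=\av{5a'^2-9qa^2+16a'\tau+2\tau^2}.
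\end{equation}
Write $a=a_1+a_2$ with $a_1\in N$ and $a_2'\perp N'$. Decompose $\tau=\tau_1+\tau_2$ as in Lemma~\ref{lem:angle}. We call $Q$ \emph{balanced} if $a_1'=2\tau_1$.

We claim that the conclusions of the lemma hold for all balanced maps. We have $\av{qa_1^2}=\|a_1'\|^2$ and $\av{qa_1a_2}=0$, while $9\av{qa_2^2}\leq\frac52\|a_2'\|^2$ by Lemma~\ref{lem:gap}. For balanced $Q$, \eqref{eq:E} therefore gives
\[
 18\,\E(Q)\geq18\|\tau_1\|^2+2\|\tau_2\|^2+\tfrac52\|a_2'\|^2-16\|a_2'\|\,\|\tau_2\|.
\]
Now $16\|a_2'\|\|\tau_2\|\leq\frac{12}5\|a_2'\|^2+\frac{80}3\|\tau_2\|^2$, and Lemma~\ref{lem:angle} yields $17\|\tau_1\|^2+2\|\tau_2\|^2\geq\frac{55}2\|\tau_2\|^2$. Since $\frac{55}2>\frac{80}3$, we get
\[
 18\,\E(Q)\geq\|\tau_1\|^2+\tfrac1{10}\|a_2'\|^2.
\]
Using Lemma~\ref{lem:angle} again, we conclude that
\begin{equation}\label{eq:coercive}
 \|a'\|^2+\|\tau\|^2\leq C\,\E(Q).
\end{equation}
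In particular, $\E(Q)=0$ implies $Q=0$, by \eqref{eq:bc}. To verify \eqref{eq:PQ}, write
\[
 Q(v,w)=a\,\alpha(v)\alpha(w)+b\bigl(\alpha(v)\beta(w)+\beta(v)\alpha(w)\bigr)+c\,\beta(v)\beta(w).
\]
For unit $v$ we have $|\beta(v)|\leq\pi/2$ and $|\beta(v)'|=|\alpha(v)|\leq1$. Multiply by $\cos\eta$ or $\sin\eta$, substitute \eqref{eq:bc} for $c$, and integrate the terms $b'$ and $\tau'$ by parts. This gives
\[
 \|PQ(v,w)\|\leq C\bigl(\|a\|+\|b\|+\|\tau\|+\av{q|a|}\bigr).
\]
By Lemma~\ref{lem:gap}, $\av{q|a|}^2\leq\av q\av{qa^2}\leq\|a'\|^2$. Hence \eqref{eq:PQ} follows from \eqref{eq:bc} and \eqref{eq:coercive}. This proves the claim.

For $y\in N$, consider $\Gamma_y(v,w)=h(v,w)\,y$. This map is admissible. Indeed, $y\,h(v,V')-y'h(v,V)$ is the Wronskian of two elements of $N$, so it is independent of $\eta$. Moreover,
\[
 \E(\Gamma_y)=-\sigma^2\|y\|^2.
\]
By the claim, $\Gamma_y$ is not balanced unless $y=0$. Thus the linear map $N\to N'$ which assigns to $y$ the function $a_1'-2\tau_1$ of $\Gamma_y$ is injective, and hence bijective.

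Finally, let $Q$ be as in the lemma. We can choose $y\in N$ such that $Q+\Gamma_y$ is balanced. Compute its determinant in a fixed basis. The mixed terms have mean zero, since the values of $Q$ are orthogonal to $y$. Therefore
\[
 \E(Q)=\E(Q+\Gamma_y)+\sigma^2\|y\|^2.
\]
Since $\sigma\geq1$ and $\|\Gamma_y(v,w)\|\leq2\|y\|$ for unit $v,w$, all assertions for $Q$ follow from those for $Q+\Gamma_y$.
\end{proof}

\subsection{Comparison of the two metrics}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
The formula $D_vP\beta(w)=P\beta(\nabla^g_vw)$ defines a connection $\nabla^g$. By \eqref{eq:gh} and \eqref{eq:D}, it is the Levi-Civita connection of $g$. Applying $P$ to \eqref{eq:Q}, we obtain
\[
 |\nabla^g_vw-\nabla_vw|_g^2=2\|PQ(v,w)\|^2.
\]
Thus Lemma~\ref{lem:sign} gives $|\nabla^g-\nabla|_g^2\leq C\E(Q)$.

Let $I:(TM,g)\to(TM,h)$ be the positive $g$-symmetric bundle isometry. For a positive $g$-orthonormal frame $e_1,e_2$, set
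\[
 \Lambda=h(\nabla Ie_1,Ie_2)-g(\nabla^ge_1,e_2).
\]
This $1$-form does not depend on the frame, so it is globally defined. Since $g\leq h\leq\frac53g$ and $\nabla h=0$, we have $|\nabla^gI|\leq C|\nabla^gh|\leq C|\nabla^g-\nabla|$. Hence $|\Lambda|_g^2\leq C\E(Q)$. On the other hand, $d\Lambda$ is the curvature form of $g$ minus that of $h$. By Lemma~\ref{lem:Gauss},
\[
 d\Lambda=f\mu,\qquad f=\Bigl(1-\frac1\sigma\Bigr)\Omega+\frac2\sigma\E(Q).
\]
Both summands of $f$ are nonnegative, by Lemmas~\ref{lem:metrics} and~\ref{lem:sign}. In particular, $|\Lambda|_g^2\leq Cf$. For a compactly supported Lipschitz function $u$, Stokes' theorem gives $\int u^2f\mu=-2\int u\,du\wedge\Lambda$. By the Cauchy--Schwarz inequality,
\[
 \int_Mu^2f\mu\leq C\int_M|du|_g^2\dd A_g.
\]
The metric $g$ is complete and has nonnegative curvature, so its area growth is at most quadratic. Logarithmic cutoff functions therefore tend to $1$ with energy tending to $0$. We conclude that $f=0$. Thus
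\[
 Q=0\qquad\text{and}\qquad(\sigma-1)\Omega=0.
\]

By \eqref{eq:admissible}, $\theta=0$. Hence $\mu$ is parallel and $\sigma$ is constant. If $\sigma=1$, then $F$ is Riemannian by Lemma~\ref{lem:metrics}(iii). Otherwise $\Omega=0$, and $h$ is flat by Lemma~\ref{lem:Gauss}. Locally, choose Euclidean coordinates for $h$ and a trivialization of $SM$ with $\omega=d\eta$. By \eqref{eq:Q}, the functions $\beta(\partial_i)$ depend only on $\eta$. Since $\mu$ has constant density, the curve $V$ is the same at all points. Thus $F$ is a constant norm in these coordinates.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Define $g$ by \eqref{eq:gh}. Lemma~\ref{lem:metrics} gives the comparison with $F$. Since $g$ does not depend on an orientation, we may pass to a double cover and assume that $M$ is oriented. By Proposition~\ref{prop:expansion}, assumption \eqref{eq:ball} implies $K_F\geq\kappa$. Hence Proposition~\ref{prop:spectral} gives \eqref{eq:spectral}. For closed $M$, the choice $u=1$ gives \eqref{eq:GB}.

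Both kinds of surfaces named in the theorem attain equality. Conversely, equality forces $K_F\equiv\kappa$ and $G\equiv0$. By Lemma~\ref{lem:vanishing}, $\delta\equiv0$, and so $\Omega\equiv\kappa$. Note that $g=F^2$ and $\Omega=K_g$ whenever $F$ is Riemannian. Thus, for $\kappa\geq0$, the assertion follows from Proposition~\ref{prop:rigidity}.

For $\kappa<0$ we use the argument of Akbar-Zadeh \cite{AZ}. Differentiating $d\alpha=q\,\omega\wedge\beta$ gives $Xq=0$. Hence the form $dq=(Yq)\beta+q'\omega$ is invariant under the geodesic flow. By \eqref{eq:Lie}, this means that $Xq'=-Yq$ and $XYq=\kappa q'$. Therefore $X^2q'=-\kappa q'$. Since $q'$ is bounded on $SM$ and $\kappa<0$, we get $q'=0$. So every unit circle is an ellipse, and $F$ is Riemannian of curvature $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
We may assume that $M$ is oriented, since each conclusion passes from the orientation cover to $M$. By Proposition~\ref{prop:spectral}, Lemma~\ref{lem:stable} applies to $g$ with
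\[
 W=\rho^{-1}\bigl(K_F+\tfrac15G\bigr)\geq\tfrac34\kappa.
\]
An $F$-ball of radius $r$ lies in a $g$-ball of radius $\frac43r$, and $\HH^2\leq2A_g$. Its area is thus at most $\frac{64}9\pi r^2$, which proves (i). If $\kappa>0$, the $g$-diameter is at most $4\pi/(3\sqrt\kappa)$. Since $F\leq2|\cdot|_g$, this proves (iii).

Suppose now that $M$ is not simply connected. If $M$ is closed, then $\chi(M)\leq0$, so equality holds in \eqref{eq:GB} with $\kappa=0$. If $M$ is noncompact, then $W=0$. Hence $\delta=0$ and $\Omega=0$, and Proposition~\ref{prop:rigidity} applies. In both cases $M$ is locally isometric to a normed plane, possibly a Euclidean one. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MCP}]
On a complete Riemannian surface of nonnegative curvature, \eqref{eq:MCP} for $\HH^2$ follows from Bishop's comparison of Jacobians. On a complete surface locally isometric to a normed plane, it holds because $\exp_x$ locally preserves area.

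Conversely, suppose that $m=e^\psi\HH^2$ satisfies \eqref{eq:MCP}. We use this only for sets close to $x$, so we may pass to the orientation cover. In polar coordinates at $x$, \eqref{eq:MCP} says that $e^\psi J/t$ is nonincreasing along each ray, for small $t$. By \eqref{eq:J},
\[
 T+2\,d\psi(V)\leq0.
\]
The left side belongs to $\A$ on each fiber, so it vanishes. By Lemma~\ref{lem:vanishing}, $d\psi(V)\perp N'$, and \eqref{eq:pairing} gives $d\psi=0$. Thus $m$ is a constant multiple of $\HH^2$, and $T\equiv0$. By Lemma~\ref{lem:vanishing} again, $\delta\equiv0$. Now \eqref{eq:J} reads
\[
 J/t=1-\tfrac16\Omega\,t^2+O(t^3),
\]
so $\Omega\geq0$. Proposition~\ref{prop:rigidity} completes the proof.
\end{proof}

\appendix
\section{Flag curvature and $S$-curvature}\label{app}
At a unit vector, the fundamental tensor of $F$ is $\alpha^2+q\beta^2$. Hence the distortion of $\HH^2$ is $\frac12\log q$. The $S$-curvature $\mathbf S$ is its derivative along the geodesic flow; see \cite{Shen}. From $L_Xd\alpha=0$ and \eqref{eq:Lie} we get $Xq=-Tq$, that is,
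\[
 \mathbf S=-T/2.
\]
Let $\mathbf K$ be the flag curvature. Along a geodesic, $j=\sqrt q\,J$ solves the Jacobi equation $\ddot j+\mathbf Kj=0$. Comparing with \eqref{eq:J}, we recover the expansion of Shen \cite{Shen} in the form
\[
 -J_3=\mathbf K+3X\mathbf S-3\mathbf S^2.
\]
In particular, $\mathbf S\equiv0$ is equivalent to $\delta\equiv0$. In this case $\mathbf K=\rho K_g$ is a function on $M$, in agreement with \cite{CMS}. Thus Proposition~\ref{prop:rigidity} is the statement about flag curvature made in the introduction.

On a closed surface, \eqref{eq:parts} gives $\int\av{X\mathbf S}\mu=2\int\av{\mathbf S^2}\mu$. Integrating \eqref{eq:KF}, we obtain the following Gauss--Bonnet formula.

\begin{proposition}
Every closed Finsler surface satisfies
\begin{equation}\label{eq:GBformula}
 \int_M\bigl(\av{\mathbf K}+3\av{\mathbf S^2}+G\bigr)\dd\HH^2=2\pi\chi(M).
\end{equation}
Hence $\int_M\av{\mathbf K}\dd\HH^2\leq2\pi\chi(M)$, with equality if and only if $\mathbf S\equiv0$.
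\end{proposition}

Two examples show the limits of Theorem~\ref{thm:MCP}. Katok's nonreversible metrics on $S^2$ have $\mathbf K=1$ and $\mathbf S=0$ for the Busemann area \cite{Shen2}. Thus reversibility is needed.

In dimension three, let $W$ be a unit Hopf field on the round sphere $S^3$. Consider the dual norm
\[
 F^*(\xi)=|\xi|\,\phi\bigl(\xi(W)/|\xi|\bigr),
\]
where $\phi$ is even and $C^\infty$-close to $1$. This metric is reversible, has positive flag curvature, and is not Riemannian for generic $\phi$. By $U(2)$-invariance, its distortion is a function of $\xi(W)/|\xi|$, which is constant along geodesics. Hence $\mathbf S=0$, and the metric satisfies $\CD(0,3)$ for $\HH^3$, by \cite{Ohta}.

\end{document}
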